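# Merging and completeness are undecidable for modal transition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite modal transition system denotes a compact set of implementations in Huth's Stone space of processes. We ask when finite systems suffice to describe such sets and to prove properties of their members. We show that it is undecidable whether the common implementations of two finite modal transition systems are the implementations of a third. This problem is $\Sigma^0_1$-complete, even if one of the two systems is fixed. We also show that it is undecidable whether finite may/must abstraction is complete for a given safety property. For a natural class of properties the two questions coincide, which confirms a connection suggested by Huth. It follows that merges admit no computable size bound and that disjunctive must-transitions give non-recursive savings in size. In contrast, the existence of a merge of arbitrary cardinality is decidable.

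## 1. Introduction

Modal transition systems [14] describe a set of labelled transition systems by saying which transitions must be present and which may be. They serve two purposes. In requirements engineering each viewpoint on a system is such a description, and one wants to merge several viewpoints into one [20]. In model checking a large or infinite system is replaced with a finite modal transition system that it refines, and one wants to prove the property of interest on that abstraction [7].

Huth [10] gave both uses a topological setting, in which the implementations of a modal transition system form a compact subset of a Stone space. He asked for optimal abstractions of compact sets and observed that the common implementations of two systems need not have one. He also suggested a link with the incompleteness found by Dams & Namjoshi [8]: some true properties cannot be proved on any finite may/must abstraction.

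Such counterexamples leave two questions.

- **Merging.** Given two finite modal transition systems, is there a finite one whose implementations are exactly their common implementations?
- **Completeness.** Given a property, does every system that satisfies it have a finite may/must abstraction that proves it?

To our knowledge neither question has been shown decidable or undecidable. Neighbouring questions are decidable. One can test whether two systems are consistent, whether one has fewer implementations than another, and whether a proposed merge is correct.

The principal aim of this paper is to show that both questions are undecidable (Theorem 3.11). This holds for any alphabet of at least three events, for safety properties, and for both the compositional and the thorough reading of "proves." A second aim is to locate the cause. We characterize effectively when a merge exists with no restriction on its size (Theorem 4.4), so the difficulty lies in finiteness.

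The reduction uses the fact that a modal transition system commits to its must-transitions before it sees an implementation. These transitions can therefore encode the strategy of a prover who answers queries without seeing the queries put to a second prover. Two obstacles separate this observation from a proof. First, a merge may offer any finite number of strategies, so we must defeat populations of provers of unbounded size. We do so by repeatedly splitting the population along its disagreements. Second, a merge has to capture all common implementations, most of which encode no interrogation at all. We arrange for a fixed specification to absorb those.

***Outline of this paper:*** Section 2 reviews modal transition systems and reduces both questions to a covering problem. Section 3 proves the undecidability results. Section 4 derives consequences and decides the existence of unrestricted merges. Section 5 discusses related work, and Section 6 concludes.

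## 2. Modal transition systems and their implementations

Throughout, $\mathit{Act}$ is a fixed finite set of events that contains three distinct events $a,b,d$.

### 2.1 Refinement and implementations

**Definition 2.1** ([14]).

1. A *modal transition system* assigns to each of its states $s$ and each event $\alpha$ a set of *may-$\alpha$-successors* and a subset of *must-$\alpha$-successors*. It is *image-finite* if all these sets are finite. A state is called *finite* or *image-finite* if its system is.
2. *Refinement* is the greatest relation $\prec$ such that $s\prec t$ implies the following for all $\alpha$:
   - each must-$\alpha$-successor $s'$ of $s$ has $s'\prec t'$ for some must-$\alpha$-successor $t'$ of $t$;
   - each may-$\alpha$-successor $t'$ of $t$ has $s'\prec t'$ for some may-$\alpha$-successor $s'$ of $s$.

   If $s\prec t$, then $t$ *refines* $s$.
3. A *process* is a state of a system in which all may-transitions are must-transitions. The class $I(s)$ of *implementations* of $s$ consists of the processes that refine $s$.

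Thus $x\in I(s)$ iff, for every $\alpha$, each must-$\alpha$-successor of $s$ is implemented by an $\alpha$-successor of $x$, and each $\alpha$-successor of $x$ implements a may-$\alpha$-successor of $s$.

For a class $C$ of processes, $\langle\alpha\rangle C$ and $[\alpha]C$ contain the processes with some, respectively all, $\alpha$-successors in $C$. We abbreviate $\langle a\rangle$ to $\Diamond$ and $[a]$ to $\Box$. The process $\alpha.x$ has a single transition, labelled $\alpha$, to $x$.

**Remark 2.2.** We use the following known facts. A class is *definable* if a formula of the modal mu-calculus defines it. A *safety formula* is a formula in positive form with greatest fixed points only.

1. For finite $s$, the class $I(s)$ is defined by a computable safety formula $\chi_s$. If $s\prec t$, then $t\models^a\chi_s$ in the compositional semantics, where diamonds range over must-transitions and boxes over may-transitions. If $t\models^a\phi$, then all implementations of $t$ satisfy $\phi$ [12].
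2. The mu-calculus is decidable and has the finite model property [11, 19]. So inclusion between definable classes is decidable, and definable classes with the same finite-state members are equal.

By item (2), when we compare finite systems it does not matter whether we use all implementations, the image-finite ones, or those in the Stone space of [10].

Let $s^-$ be the process obtained from $s$ by keeping only the must-transitions of its system.

**Lemma 2.3.** *Let $s$ be a state and $C$ a class of processes.*

1. *We have $s^-\in I(s)$, and every $x\in I(s)$ simulates $s^-$.*
2. *If $I(s)\subseteq\langle\alpha\rangle C$, then $I(s')\subseteq C$ for some must-$\alpha$-successor $s'$ of $s$.*
3. *If $I(s)\subseteq[\alpha]C$, then $I(s')\subseteq C$ for every may-$\alpha$-successor $s'$ of $s$.*

*Proof.* Item (1) is immediate. If the conclusion of (2) fails, choose an implementation outside $C$ for each must-$\alpha$-successor of $s$, and any implementation for each must-successor for another event. The process with these successors lies in $I(s)\setminus\langle\alpha\rangle C$. For (3), let $x\in I(s')$. The process with the transitions of $s^-$ and an additional $\alpha$-transition to $x$ implements $s$, so $x\in C$. ∎

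### 2.2 Merges, covers, and completeness

**Definition 2.4.**

1. A *merge* of states $m$ and $n$ is a state $p$ with $I(p)=I(m)\cap I(n)$.
2. A modal transition system *covers* $C$ if $C=I(s_1)\cup\dots\cup I(s_k)$ for finitely many of its states.
3. Abstraction is *complete* for $C$, or for a formula that defines $C$, if each image-finite $x\in C$ has a finite state $p$ with $x\in I(p)\subseteq C$.
4. The class $C^*$ consists of the processes all of whose $b$-reachable states, including the initial one, lie in $\Box C$.

Item (3) is the weakest usual notion of completeness. The strongest asks, for a formula $\phi$, that every model of $\phi$ implement a finite $p$ with $p\models^a\phi$. Our reduction handles both.

The next proposition makes precise the link between exact description and completeness suggested in [10, Section 4.2].

**Proposition 2.5.** *For a definable class $C$ the following are equivalent:*

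1. *a finite system covers $C$;*
2. *$C^*=I(p)$ for a finite state $p$;*
3. *abstraction is complete for $C^*$.*

*Items (1) and (2) are also equivalent with "image-finite" in place of "finite."*

*Proof.* Given a cover $s_1,\dots,s_k$, let $p$ have no must-transitions, may-$a$-successors $s_1,\dots,s_k$, a may-$b$-loop, and no constraint on other events. Then $I(p)=C^*$.

Conversely, let $I(p)=C^*$. Each may-$a$-successor $s$ of $p$ has $I(s)\subseteq C$ by Lemma 2.3(3). Each $x\in C$ implements one of them, since $a.x\in C^*$. So (1) and (2) are equivalent in both readings, and (2) clearly implies (3).

Assume (3), with $C$ non-empty. Enumerate the finite-state members of $C$, up to isomorphism, as $x_0,x_1,\dots$. Let $T_j$ have a $b$-transition to $T_{j+1}$ and an $a$-transition to $x_j$. Then $T_0$ is image-finite and lies in $C^*$, so $T_0\in I(p)\subseteq C^*$ for some finite $p$.

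Consider the may-$a$-successors $s$ of the states reachable from $p$ along may-$b$-transitions. They satisfy $I(s)\subseteq C$ by Lemma 2.3(3), and each $x_j$ implements one of them. By Remark 2.2(2) they cover $C$. ∎

### 2.3 Notation for specifications

The state $\top$ has a may-loop for every event and no must-transitions, so every state refines it. We define other states by equations, read as follows.

- A conjunct $\langle\alpha\rangle t$ gives a must-$\alpha$-transition to $t$.
- A conjunct $[\alpha](t_1\vee\dots\vee t_k)$ says that the may-$\alpha$-successors are $t_1,\dots,t_k$ and the must-$\alpha$-successors. For $k=0$ we write $[\alpha]\mathit{ff}$.
- An event without a box has a may-transition to $\top$.

Each expression under a diamond, and each disjunct under a box, is itself a state. A state name used as a conjunct abbreviates its right-hand side.

We mark states with *flags*, taken from a finite set whose elements we code by distinct positive integers. A process *shows* the flag with code $j$ if it has a path labelled $b^ja$. In an equation, that flag abbreviates $\langle b\rangle^j\langle a\rangle\top$.

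We also use *tight* states, which have only the transitions listed for them. A tight state *with flags $S$* has one must-path $b^ja$ through fresh tight states for each code $j$ of a flag in $S$, and no other $b$-transitions. Its implementations show exactly the flags in $S$.

## 3. Undecidability of merging and completeness

We start from a constraint problem on words and translate it into two modal transition systems. We then show that solutions yield covers and that covers yield solutions.

### 3.1 Referees

**Definition 3.1.** Let $\Sigma$ be a finite alphabet that does not contain $0$, $1$, or $\#$.

1. A *referee* is a complete deterministic finite automaton $(Q,q_0,\delta)$ over $\Sigma\times\Sigma$, with a set $\mathit{Diag}\subseteq Q$ and sets $\mathit{Forb}(q)\subseteq\{0,1\}^2$ for $q\in Q$. For words $u,v$ of equal length, $\delta(u,v)$ is the state reached by reading them in parallel. We require that $\delta(u,v)\in\mathit{Diag}$ iff $u=v$.
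2. A *solution* is a map $f\colon\Sigma^*\to\{0,1\}$ with $(f(u),f(v))\notin\mathit{Forb}(\delta(u,v))$ for all $u,v$ of equal length. It is *regular* if $f^{-1}(1)$ is a regular language.

We consider only referees for which the constant map $0$ is not a solution.

Let $E_i$, for $i=0,1$, be the set of indices $e$ such that the $e$-th partial recursive function returns $i$ on input $e$. Both sets are $\Sigma^0_1$-complete. They are effectively inseparable, so every recursively enumerable set that contains $E_0$ and misses $E_1$ is $\Sigma^0_1$-complete [18].

**Lemma 3.2.** *For a suitable fixed $\Sigma$, one can compute from $e$ a referee that has a solution iff $e\notin E_1$, and has a regular solution if $e\in E_0$.*

*Proof.* Fix a deterministic one-tape Turing machine that accepts exactly $E_0$ and enters its rejecting state exactly on the inputs in $E_1$. Let $\Sigma$ consist of its states and tape symbols, and let $\sqcup$ be the blank. Write its configurations on input $e$ as words $\gamma_0,\gamma_1,\dots$ without trailing blanks. The referee forbids

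- $(1,0)$ if $v$ results from $u$ by one move within the cells present in $u$;
- $(0,0)$ if $u=v\in\gamma_0\sqcup^*$;
- $(1,1)$ if $u=v$ contains the rejecting state.

A finite automaton can check these conditions. If the machine does not reject, the indicator of $\bigcup_i\gamma_i\sqcup^*$ is a solution, and it is regular if the machine halts. If the machine rejects, pad its run to a common length. A solution would take the value $1$ along the whole run and the value $0$ at its end, which is impossible. ∎

We fix this $\Sigma$ from now on.

### 3.2 The two specifications

Put $\Gamma=\Sigma\cup\{\#\}$, where $\#$ marks the end of a query. The set of *options* is
$$O=(\Sigma\times\Sigma)\cup\{0,1\}^2\cup\{\mathrm{split},\mathrm{stop}\}.$$
The flags are the options, the *bits* $0$ and $1$, and the *letter flags* $c^\sigma$ for $c\in\Gamma$ and $\sigma\in\{1,2\}$. Think of $\sigma$ as the name of a prover.

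A *strategy* is a map $h\colon\Gamma^+\to\{0,1\}$. Its *derivative* by $w\in\Gamma^*$ is the strategy $h_w(w')=h(ww')$.

**Definition 3.3.** For bits $\beta$, provers $\sigma$, and strategies $h$, define
$$
\begin{aligned}
\mathsf{bit}_\beta&=\beta\wedge\Box(\mathsf{bit}_0\vee\mathsf{bit}_1)\\
\mathsf{foul}&=\textstyle\bigwedge_{o\in O}\Diamond(o\wedge\langle d\rangle\top\wedge\mathsf{foul})\\
\mathsf{pass}&=0\wedge[d]\mathit{ff}\\
\mathsf{ask}_\sigma&=\textstyle\Diamond\mathsf{pass}\wedge\bigwedge_{c\in\Gamma}\Diamond(c^\sigma\wedge\mathsf{ask}_\sigma)\\
\mathsf{ans}^h_\sigma&=\textstyle\Diamond\mathsf{pass}\wedge\bigwedge_{c\in\Gamma}\Diamond(c^\sigma\wedge h(c)\wedge\mathsf{ans}^{h_c}_\sigma).
\end{aligned}
$$
We write $\mathsf{bit}$ for $\mathsf{bit}_0\vee\mathsf{bit}_1$ and put
$$
\mathcal B=I(\mathsf{bit}_0)\cup I(\mathsf{bit}_1),\qquad
\mathcal F=I(\mathsf{foul}),
$$
$$
\mathcal P=I(\mathsf{ask}_1)\cup I(\mathsf{ask}_2),\qquad
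\mathcal P_\sigma(h)=I(\mathsf{ans}^h_\sigma).
$$

A process lies in $\mathcal B$ iff all its $a$-reachable states show a bit. Also $\mathcal P_\sigma(h)\subseteq I(\mathsf{ask}_\sigma)$. A process in $\mathcal P$ lets one prover receive every sequence of letters, and a process in $\mathcal P_\sigma(h)$ lets prover $\sigma$ answer according to $h$.

Only the next system, the *arena*, depends on the referee. A *position* is a pair $(S,q)$, where $q\in Q\cup\{\mathrm{end},\mathrm{void}\}$ and $S$ is a set of letter flags and bits that contains at least one bit. For a set $D$ of letter flags, the *escape position* $\mathrm{esc}(D)$ is $(S,\mathrm{end})$, where $S$ consists of both bits and all letter flags outside $D$.

The following table lists the *legal* options $o$ at $q$ and their sets of positions $\mathit{next}(q,o)$.

| $q$ | $o$ | $\mathit{next}(q,o)$ |
|---|---|---|
| in $Q$ | $(c_1,c_2)\in\Sigma\times\Sigma$ | $(\{c_1^1,c_2^2,0,1\},\delta(q,(c_1,c_2)))$, $\ \mathrm{esc}(\{c_1^1,c_2^2\})$ |
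| in $\mathit{Diag}$ | split | $(\{\#^1,\#^2,0\},q_0)$, $\ (\{\#^1,\#^2,1\},q_0)$, $\ \mathrm{esc}(\{\#^1,\#^2\})$ |
| in $Q$ | $(i,j)\in\mathit{Forb}(q)$ | $(\{\#^1,1-i\},\mathrm{end})$, $\ (\{\#^2,1-j\},\mathrm{end})$, $\ \mathrm{esc}(\{\#^1,\#^2\})$ |
| end | stop | none |

In all other cases $\mathit{next}(q,o)=\{(\{0\},\mathrm{void})\}$. The first position in the first row is the *main* position.

The first row sends one letter to each prover. The second routes provers by their answer and starts a new round. The third eliminates prover 1 if it answers $i$ and prover 2 if it answers $j$.

The arena has the following tight states. All $d$-transitions lead to a state without transitions.

- $r(o,S,q)$, for each option $o$ and position $(S,q)$, has flags $S\cup\{o\}$ and a must-$d$-transition. It has must-$a$-transitions to $\mathsf{gate}$ and to $r(o',\pi)$ for all $o'\in O$ and $\pi\in\mathit{next}(q,o')$. If $q=\mathrm{end}$, it also has one to $\mathsf{wild}$.
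- $\mathsf{gate}$ has flags $O\cup\{0\}$ and must-$a$-transitions to all $r(o,\{0\},\mathrm{void})$. It has a may-$d$-transition, which is the only optional transition in the arena.
- $\mathsf{wild}$ has both bits and all letter flags, a must-$d$-transition, and must-$a$-transitions to $\mathsf{wild}$ and $\mathsf{free}$.
- $\mathsf{free}$ has the flag $0$ and nothing else.

Put $r_0=r(\mathrm{stop},\{0\},q_0)$ and $\mathcal R=I(r_0)$. The two specifications are
$$
\begin{aligned}
m&=\Box(m_1\vee m_2)\wedge[b]m,\qquad\text{where } m_\sigma=\Diamond(\Diamond r_0\wedge\Diamond\mathsf{ask}_\sigma),\\
n&=\Box(\Diamond\Diamond\mathsf{foul}\vee\Box\Box\mathsf{bit})\wedge[b]n.
\end{aligned}
$$
Both are finite, and $n$ does not depend on the referee. We have $I(m)\cap I(n)=\mathcal A^*$ for the definable class
$$
\mathcal A=\Diamond(\Diamond\mathcal R\cap\Diamond\mathcal P)\ \cap\ (\Diamond\Diamond\mathcal F\cup\Box\Box\mathcal B).
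$$
By Proposition 2.5 it remains to determine when $\mathcal A$ can be covered.

**Lemma 3.4.**

1. *Implementations of the listed arena states lie in $\mathcal B$.*
2. *Implementations of $\mathsf{gate}$ and of $r(o,S,\mathrm{void})$ lie in $\mathcal F$.*
3. *If $y$ implements $r(o,S,q)$ and $y\notin\mathcal F$, then $y\in\Diamond I(\mathsf{pass})$. If moreover $q=\mathrm{end}$, then $y\in\mathcal P_\sigma(h)$ for all $\sigma$ and $h$.*

*Proof.*

1. Each listed state has a bit among its flags, and its $a$-successors are listed states.
2. For every option $o'$, such an implementation has an $a$-successor that implements $r(o',\{0\},\mathrm{void})$. That successor shows $o'$ and has a $d$-transition. The claim follows by coinduction.
3. Some $a$-successor $g$ of $y$ implements $\mathsf{gate}$. It shows every option and lies in $\mathcal F$ by item (2). If $g$ had a $d$-transition, then $y$ would lie in $\mathcal F$. So $g\in I(\mathsf{pass})$.

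   An implementation of $\mathsf{wild}$ shows all letter flags and both bits. It has an $a$-successor in $I(\mathsf{wild})$ and one in $I(\mathsf{free})\subseteq I(\mathsf{pass})$. By coinduction it lies in every $\mathcal P_\sigma(h)$. If $q=\mathrm{end}$, then $y$ has such an $a$-successor, and so $y\in\mathcal P_\sigma(h)$. ∎

### 3.3 Solutions yield covers

Let $f$ be a solution. Define a strategy $h$ by $h(wc)=0$ for $c\in\Sigma$, and $h(w\#)=f(u)$ where $u$ is the longest suffix of $w$ in $\Sigma^*$. Then $h_{w\#}=h$ for all $w$. If $f$ is regular, then $h$ has finitely many derivatives.

**Lemma 3.5.** *We have $\mathcal R\subseteq\mathcal F\cup\mathcal P_1(h)\cup\mathcal P_2(h)$.*

*Proof.* Let $Y$ consist of the processes $y$ for which there are $u,v\in\Sigma^*$ of equal length such that $y$ implements some $r(o,S,\delta(u,v))$ and
$$y\notin\mathcal P_1(h_u)\cup\mathcal P_2(h_v).\tag{1}$$
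It suffices to prove $Y\subseteq\mathcal F$. By coinduction, we need only show that each $y\in Y$ has, for each option $o'$, an $a$-successor in $Y\cup\mathcal F$ that shows $o'$ and has a $d$-transition.

Suppose this fails for $y$ and $o'$, and let $u,v$ be as above. Then $y\notin\mathcal F$, so $y\in\Diamond I(\mathsf{pass})$ by Lemma 3.4(3).

For each $\pi\in\mathit{next}(\delta(u,v),o')$ choose an $a$-successor $y_\pi$ of $y$ that implements $r(o',\pi)$. It shows $o'$ and has a $d$-transition, so $y_\pi\notin Y\cup\mathcal F$. By Lemma 3.4(2), the option $o'$ is legal. By Lemma 3.4(3), the $y_\pi$ at end positions lie in $\mathcal P_\sigma(h')$ for all $\sigma$ and $h'$.

In particular, the successor at $\mathrm{esc}(D)$ witnesses every conjunct of $\mathsf{ans}^{h_u}_1$ and $\mathsf{ans}^{h_v}_2$ whose letter flag is outside $D$. One conjunct remains for each prover. We contradict (1) by finding a witness for one of these two.

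- Let $o'=(c_1,c_2)$. The successor at the main position is not in $Y$, so it lies in $\mathcal P_1(h_{uc_1})$ or $\mathcal P_2(h_{vc_2})$. It shows $c_1^1$, $c_2^2$, and both bits.
- Let $o'=\mathrm{split}$, so $u=v$. The successor at $(\{\#^1,\#^2,f(u)\},q_0)$ is not in $Y$, so it lies in $\mathcal P_1(h)$ or $\mathcal P_2(h)$. It is a witness because $h_u(\#)=f(u)$ and $h_{u\#}=h$.
- Let $o'=(i,j)\in\mathit{Forb}(\delta(u,v))$. Since $f$ is a solution, $f(u)=1-i$ or $f(v)=1-j$. Accordingly, the successor at $(\{\#^1,1-i\},\mathrm{end})$ or at $(\{\#^2,1-j\},\mathrm{end})$ is a witness. ∎

**Proposition 3.6.** *If the referee has a solution, then an image-finite system covers $\mathcal A$. If it has a regular solution, then a finite system does. In both cases $m$ and $n$ have a merge of the same kind that refines both of them.*

*Proof.* For the derivatives $h'$ of $h$, define
$$
t^{h'}_\sigma=\Diamond(\mathsf{pass}\wedge\Box\mathsf{bit})\wedge\bigwedge_{c\in\Gamma}\Diamond(c^\sigma\wedge h'(c)\wedge t^{h'_c}_\sigma)\wedge\Box\mathsf{bit}.
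$$
Every state reachable from $t^{h'}_\sigma$ by one or more may-$a$-transitions requires a bit. By coinduction, each of them refines $\mathsf{bit}_0$ or $\mathsf{bit}_1$. The same holds for the listed arena states. A second coinduction shows that $t^{h'}_\sigma$ refines $\mathsf{ask}_\sigma$ and that
$$I(t^{h'}_\sigma)=\mathcal P_\sigma(h')\cap\Box\mathcal B.$$
For the inclusion from right to left, note that the witnesses for the diamonds lie in $\mathcal B\subseteq\Box\mathcal B$. Now put
$$
g_\sigma=\Diamond r_0\wedge\Diamond(0\wedge t^h_\sigma)\wedge\Box\mathsf{bit},\qquad
p_\sigma=\Diamond g_\sigma\wedge\Box\Box\mathsf{bit},\qquad
p'_\sigma=m_\sigma\wedge\Diamond\Diamond\mathsf{foul}.
$$
The state $g_\sigma$ refines both $\Diamond r_0\wedge\Diamond\mathsf{ask}_\sigma$ and $\Box\mathsf{bit}$. So $p_\sigma$ refines $m_\sigma$ and $\Box\Box\mathsf{bit}$. The state $p'_\sigma$ refines $m_\sigma$ and $\Diamond\Diamond\mathsf{foul}$. Hence all implementations of $p_1,p_2,p'_1,p'_2$ lie in $\mathcal A$.

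Conversely, let $x\in\mathcal A$. If $x\in\Diamond\Diamond\mathcal F$, then $x$ implements $p'_1$ or $p'_2$. Otherwise $x\in\Box\Box\mathcal B$, and there is an $a$-path from $x$ through some $x_1$ to some $y\in\mathcal R\setminus\mathcal F$. By Lemma 3.5, $y\in\mathcal P_\sigma(h)$ for some $\sigma$. As $y$ shows $0$ and lies in $\mathcal B$, it implements $0\wedge t^h_\sigma$. So $x_1\in I(g_\sigma)$ and $x\in I(p_\sigma)$.

The four states therefore cover $\mathcal A$. Their system is image-finite, and it is finite if $f$ is regular. The state
$$p=\Box(p_1\vee p_2\vee p'_1\vee p'_2)\wedge[b]p$$
is a merge, and the refinements above show that it refines $m$ and $n$. ∎

### 3.4 Covers yield solutions

We first show that a state whose implementations lie in $\mathcal A$ either forces a foul or commits to a strategy.

**Lemma 3.7.** *If $I(s)\subseteq\mathcal A$, then $I(s)\subseteq\Diamond\Diamond\mathcal F$, or $I(s)\subseteq\Diamond\Diamond\mathcal P_\sigma(h)$ for some $\sigma$ and $h$. If $s$ is finite, $h$ can be chosen with finitely many derivatives.*

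*Proof.* The class $\Diamond\Diamond\mathcal F$ is defined by diamonds only, so it contains every process that simulates one of its members. If it contains $s^-$, then it contains $I(s)$ by Lemma 2.3(1).

Otherwise $s^-\in\Box\Box\mathcal B$, because $s^-\in\mathcal A$. Apply Lemma 2.3(2) twice to $I(s)\subseteq\Diamond\Diamond\mathcal P$. This gives a must-path labelled $aa$ from $s$ to a state $t$ with $I(t)\subseteq\mathcal P$. Then $t^-\in\mathcal B$ and $I(s)\subseteq\Diamond\Diamond I(t)$.

For a state $z$, let $z^+$ be the process obtained by keeping all must-transitions and all may-$d$-transitions of the system. Then $z^+\in I(z)$. In particular $t^+\in I(\mathsf{ask}_\sigma)$ for some $\sigma$.

Let $W$ be the set of states $z$ with $z^+\in I(\mathsf{ask}_\sigma)$. The $a$- and $b$-transitions of $z^+$ are must-transitions. Therefore each $z\in W$ has

- a must-$a$-successor with a must-path for the flag $0$ and no may-$d$-transition, so that all its implementations lie in $I(\mathsf{pass})$;
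- for each $c\in\Gamma$, a must-$a$-successor $z\cdot c\in W$ with a must-path for the flag $c^\sigma$.

Fix these choices, which define $t\cdot w$ for all $w\in\Gamma^*$. Since $t^-\in\mathcal B$, each $t\cdot w$ has a must-path for some bit. Let $h(w)$ be such a bit, chosen to depend only on the state $t\cdot w$.

Every implementation of $t\cdot w$ has an $a$-successor in $I(\mathsf{pass})$. For each $c$, it also has one in $I(t\cdot wc)$, which shows $c^\sigma$ and $h(wc)$. By coinduction $I(t\cdot w)\subseteq\mathcal P_\sigma(h_w)$, and in particular $I(t)\subseteq\mathcal P_\sigma(h)$. Finally, $h_w$ depends only on $t\cdot w$. ∎

The next lemma defeats any finite population of provers, none of whom ever plays a solution.

**Lemma 3.8.** *Let $H$ be a finite set of pairs $(\sigma,h)$. Suppose that for no $(\sigma,h)\in H$ and no $w\in\Gamma^*$ the map $u\mapsto h(wu\#)$ is a solution. Then some $y\in(\mathcal R\cap\mathcal P)\setminus\mathcal F$ lies in no $\mathcal P_\sigma(h)$ with $(\sigma,h)\in H$.*

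*Proof.* The *shut* implementation of an arena state is obtained by making all transitions of the arena must-transitions. In the shut implementation of $r(o,S,q)$ every $a$-successor has a $d$-transition, so it lies in no $\mathcal P_\sigma(h)$.

We define *tests* for $r(o,S,q)$ inductively. Take a fresh copy of the root of its shut implementation, and choose an option $o'$ that is legal at $q$. For each $\pi\in\mathit{next}(q,o')$, replace the successor for $r(o',\pi)$ with a test $y_\pi$ for that state. Replace the gate successor with a copy that has no $d$-transition. The induction starts with the option stop at end positions.

A test implements its state and has three further properties.

- **(T1)** *No test lies in $\mathcal F$.* The only $a$-successors that show $o'$ and have a $d$-transition are the $y_\pi$, and these are outside $\mathcal F$ by induction.
- **(T2)** *Every test lies in $\mathcal P$.* By (T1) and Lemma 3.4(3), every test lies in $\Diamond I(\mathsf{pass})$, and tests at end positions implement both $\mathsf{ask}_1$ and $\mathsf{ask}_2$. For $q\in Q$, the successor at $\mathrm{esc}(D)$ thus witnesses all letters outside $D$. In the first two rows of the table, a remaining $y_\pi$ shows both flags in $D$ and implements some $\mathsf{ask}_\sigma$ by induction. Then so does the test. In the third row the two remaining end positions supply the missing witnesses.
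- **(T3)** *If a test with $q\in Q$ lies in $\mathcal P_\sigma(h)$ and $c\in\Gamma$, then some $y_\pi$ shows $c^\sigma$ and $h(c)$ and lies in $\mathcal P_\sigma(h_c)$.* Indeed, every other $a$-successor is either the shut implementation of some $r(o'',\pi)$, or the gate, which shows no letter flag.

Let $u=u_1\cdots u_k$ and $v=v_1\cdots v_k$. A test for $r(o,S,q_0)$ *asks* $(u,v)$ if it chooses the options $(u_1,v_1),\dots,(u_k,v_k)$ in succession, each at the main position of the previous one. It then chooses a *final* option at $\delta(u,v)$. The escape positions along the way do not show the letters asked. So (T3) gives:

> (∗) If such a test lies in $\mathcal P_1(h)$, then one of the subtests of its final option shows $\#^1$ and $h(u\#)$ and lies in $\mathcal P_1(h_{u\#})$. The same holds for prover 2 with $v$ in place of $u$.

We show by induction on $|H|$ that every $r(o,S,q_0)$ has a test outside all $\mathcal P_\sigma(h)$ with $(\sigma,h)\in H$. By (T1) and (T2), this proves the lemma.

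*Case 1: the maps $u\mapsto h(u\#)$, for $(\sigma,h)\in H$, all equal one map $f$.* If $H$ is empty, take $f=0$. Then $f$ is not a solution, so $(i,j)=(f(u),f(v))$ lies in $\mathit{Forb}(\delta(u,v))$ for some $u,v$.

Ask $(u,v)$ with final option $(i,j)$. The only subtest that shows $\#^1$ does not show $i$, and the only one that shows $\#^2$ does not show $j$. By (∗), this test is as required.

*Case 2: two of these maps differ at some $u$.* For each bit $\beta$, put
$$H_\beta=\{(\sigma,h_{u\#})\mid(\sigma,h)\in H,\ h(u\#)=\beta\}.$$
Both sets satisfy the hypothesis of the lemma, and both are smaller than $H$.

Ask $(u,u)$ with final option split. At the position $(\{\#^1,\#^2,\beta\},q_0)$ use the test that induction provides for $H_\beta$. If the resulting test lay in $\mathcal P_\sigma(h)$ with $(\sigma,h)\in H$, then by (∗) the subtest for $\beta=h(u\#)$ would lie in $\mathcal P_\sigma(h_{u\#})$. This contradicts the choice of that subtest. ∎

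**Proposition 3.9.** *If some modal transition system covers $\mathcal A$, then the referee has a solution. If a finite one does, it has a regular solution.*

*Proof.* Apply Lemma 3.7 to each state of the cover, and let $H$ be the finite set of resulting pairs $(\sigma,h)$.

Suppose that $H$ satisfies the hypothesis of Lemma 3.8, and let $y$ be the process it provides. Then $y\in\mathcal R\cap\mathcal P$, and $y\in\mathcal B$ by Lemma 3.4(1). So $a.a.y\in\mathcal A$. But $a.a.y$ lies neither in $\Diamond\Diamond\mathcal F$ nor in any $\Diamond\Diamond\mathcal P_\sigma(h)$ with $(\sigma,h)\in H$. It therefore implements no state of the cover, a contradiction.

So some map $u\mapsto h(wu\#)=h_{wu}(\#)$ is a solution. It is regular if $h$ has finitely many derivatives. ∎

### 3.5 The main theorems

Propositions 2.5, 3.6 and 3.9 now give an exact correspondence.

**Theorem 3.10.** *Let $m$ and $n$ be the specifications built from a referee.*

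1. *They have an image-finite merge iff the referee has a solution.*
2. *The following are equivalent:*
   - *the referee has a regular solution;*
   - *$m$ and $n$ have a finite merge;*
   - *$m$ and $n$ have a finite merge that refines both;*
   - *abstraction is complete for $\chi_m\wedge\chi_n$.* ∎

**Theorem 3.11.** *Let $\mathit{Act}$ have at least three events.*

1. *There is a fixed finite state $n$ for which it is $\Sigma^0_1$-complete whether a given finite state $m$ has a finite merge with $n$.*
2. *For the same $n$, it is $\Pi^0_1$-hard whether a given finite $m$ has an image-finite merge with $n$.*
3. *It is undecidable whether abstraction is complete for a given safety formula $\phi$. This remains true if all models of $\phi$ have to be abstracted, or if the abstraction $p$ has to satisfy $p\models^a\phi$, or both.*

*Proof.* Use the referees of Lemma 3.2.

1. The problem is recursively enumerable, since we can enumerate finite states $p$ and test $I(p)=I(m)\cap I(n)$ by Remark 2.2. By Theorem 3.10(2), the set of indices $e$ that yield a finite merge contains $E_0$ and misses $E_1$. It is therefore $\Sigma^0_1$-complete.
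2. By Theorem 3.10(1), an image-finite merge exists iff $e\notin E_1$.
3. Let $\phi=\chi_m\wedge\chi_n$. If $e\in E_0$, there is a finite merge $p$ that refines $m$ and $n$. Every model of $\phi$ implements $p$, and $p\models^a\phi$ by Remark 2.2(1). So the strongest form of completeness holds. If $e\in E_1$, even the weakest form fails by Theorem 3.10(2). No decidable set separates $E_0$ from $E_1$. ∎

## 4. Applications and limits of undecidability

### 4.1 Size of merges and optimal abstractions

A finite *disjunctive* modal transition system [15] has may-successors as before. In place of must-successors, each state has a family of *$\alpha$-must-sets*, which are subsets of its may-$\alpha$-successors. An implementation needs, for each $\alpha$-must-set $J$, an $\alpha$-successor in $I(J)=\bigcup_{s\in J}I(s)$. The classes $I(J)$ are definable.

The *product* of two finite modal transition systems has states $(s,t)$ and componentwise may-transitions. Each must-$\alpha$-successor $s'$ of $s$ contributes the must-set of all $(s',t')$ with $t'$ a may-$\alpha$-successor of $t$, and symmetrically for $t$. Then $I(s,t)=I(s)\cap I(t)$ [2].

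**Corollary 4.1.**

1. *No computable function of the sizes of $m$ and $n$ bounds the size of their smallest finite merge, when one exists.*
2. *No computable function bounds the growth in size from a finite disjunctive system to the smallest finite modal transition system with the same implementations, when one exists.*
3. *It is undecidable whether the compact set $I(m)\cap I(n)$ has a best finite abstraction, that is, a least superset of the form $I(p)$ with $p$ finite.*

*Proof.* A bound as in (1) would let us decide the existence of a finite merge by exhaustive search. Item (2) follows by taking products. For (3), a least such superset is contained in $I(m)$ and in $I(n)$, so it equals their intersection. ∎

### 4.2 Merges of arbitrary size

Fix a finite disjunctive system. Delete all states that have no implementation, also from the must-sets. This is effective and does not change the implementations of the other states.

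**Lemma 4.2.** *For each state $s$ there is a set of states of an ordinary modal transition system, the* resolutions *of $s$, whose implementation classes have union $I(s)$.*

*Proof.* A resolution of $s$ is a tree labelled by states, with root label $s$. A node labelled $s'$ has, for each $\alpha$ and each $\alpha$-must-set of $s'$, one $\alpha$-child labelled by a member of that set. The must-$\alpha$-successors of a resolution are the subtrees at the $\alpha$-children of its root. Its may-$\alpha$-successors are all resolutions of all may-$\alpha$-successors of its root label.

By coinduction, each implementation of a resolution implements its root label. Conversely, for each pair $(s,x)$ with $x\in I(s)$ and each must-set of $s$, choose a member of that set and a successor of $x$ that implements it. Unfolding these choices gives a resolution $\tau(s,x)$. The pairs $(\tau(s,x),x)$ form a refinement. ∎

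**Definition 4.3.** Let $K$ be a non-empty set of states.

1. $\mathit{May}_\alpha(K)$ is the set of may-$\alpha$-successors of members of $K$.
2. $\mathit{Must}_\alpha(K)$ consists of all unions $\bigcup_{s\in K}J_s$ in which each $J_s$ is an $\alpha$-must-set of $s$. A member $J$ is *minimal* if $I(J)$ is minimal under inclusion among these unions.
3. We put
$$\mathit{Hull}(K)=\bigcap_\alpha\Big([\alpha]I(\mathit{May}_\alpha(K))\cap\bigcap_{J\in\mathit{Must}_\alpha(K)}\langle\alpha\rangle I(J)\Big).$$
4. A family $\mathcal G$ of such sets is *stable* if each $K\in\mathcal G$ satisfies $I(K)=\mathit{Hull}(K)$ and all minimal members of each $\mathit{Must}_\alpha(K)$ lie in $\mathcal G$.

We always have $I(K)\subseteq\mathit{Hull}(K)$. Only the minimal $J$ matter in item (3).

**Theorem 4.4.** *We have $I(K)=I(p)$ for a state $p$ of some modal transition system, of any cardinality, iff $K$ belongs to a stable family. In particular, it is decidable whether two finite modal transition systems have a merge.*

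*Proof.* The proof of Lemma 2.3, applied to each member of $K$, gives two facts.

- If $I(K)\subseteq\langle\alpha\rangle C$, then $I(J)\subseteq C$ for some $J\in\mathit{Must}_\alpha(K)$.
- If $I(K)\subseteq[\alpha]C$, then $I(\mathit{May}_\alpha(K))\subseteq C$.

*Necessity.* Let $I(K)=I(p)$. By the first fact, each must-$\alpha$-successor $p'$ of $p$ has $I(J)\subseteq I(p')$ for some $J\in\mathit{Must}_\alpha(K)$. By the second, each member of $I(\mathit{May}_\alpha(K))$ implements a may-$\alpha$-successor of $p$. Hence $\mathit{Hull}(K)\subseteq I(p)=I(K)$.

Now let $J\in\mathit{Must}_\alpha(K)$ be minimal. Since $I(p)\subseteq\langle\alpha\rangle I(J)$, Lemma 2.3(2) gives a must-$\alpha$-successor $p'$ with $I(p')\subseteq I(J)$. We saw that $I(J')\subseteq I(p')$ for some $J'\in\mathit{Must}_\alpha(K)$. Minimality forces $I(J)=I(p')$. So the sets $K$ for which such a $p$ exists form a stable family.

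*Sufficiency.* Let $\mathcal G$ be stable. Introduce a state $p_K$ for each $K\in\mathcal G$. Its must-$\alpha$-successors are the $p_J$ for minimal $J\in\mathit{Must}_\alpha(K)$. Its further may-$\alpha$-successors are all resolutions of members of $\mathit{May}_\alpha(K)$. Lemma 4.2 and coinduction give $I(K)\subseteq I(p_K)$.

For the converse, we show by induction on $j$ that each $x\in I(p_K)$ is bisimilar up to depth $j$ to a member of $I(K)$. The case $j=0$ holds because $I(K)$ is non-empty.

For the step, build a process as follows. Keep the $\alpha$-successors of $x$ that lie in $I(\mathit{May}_\alpha(K))$. For each minimal $J\in\mathit{Must}_\alpha(K)$ and each $\alpha$-successor of $x$ in $I(p_J)$, add a member of $I(J)$ bisimilar to it up to depth $j$. Since $J\subseteq\mathit{May}_\alpha(K)$, the result lies in $\mathit{Hull}(K)=I(K)$. It is bisimilar to $x$ up to depth $j+1$.

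Consider the pairs $(s,x)$ in which $x$ is finite-state and is bisimilar up to every finite depth to some member of $I(s)$. By the pigeonhole principle they form an implementation relation. As $K$ is finite, every finite-state member of $I(p_K)$ therefore lies in $I(K)$.

The classes $I(p_K)$ are the greatest solution of finitely many equations over the definable classes $I(\mathit{May}_\alpha(K))$, so they are definable. Remark 2.2(2) now gives $I(p_K)=I(K)$.

*Decidability.* There are finitely many families, and stability is decidable by Remark 2.2(2). Apply this to $K=\{(m,n)\}$ in the product. If that state was deleted, there is no merge, because every state of a modal transition system has an implementation. ∎

**Example 4.5.** The specifications $m$ and $n$ of Section 3 always have a merge. The class $\mathcal A$ is a finite union of implementation classes of product states. By Lemma 4.2 it is a union of classes $I(\tau)$ over a set of resolutions $\tau$. The first construction in Proposition 2.5, applied to this set, gives a merge. It is thus undecidable whether a merge that is known to exist can be made finite.

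### 4.3 Scope of these results

Our merges are defined by their implementations. We make no claim about the existence of least common refinements in the order $\prec$, which is a stronger requirement. The formulas in Theorem 3.11(3) use greatest fixed points that branch existentially, and the proof does not settle the completeness problem for CTL. It also leaves open alphabets of one or two events.

## 5. Related work

Huth [10] proves that implementation sets are compact and derives a Galois connection between compact sets of processes and Scott-closed sets of specifications. Proposition 2.5 and Section 4 address the optimal abstractions discussed there. That paper also reports that refinement coincides with inclusion of implementation sets. This fails in general [13], and inclusion is EXPTIME-complete [4]. We do not use that claim.

Dams & Namjoshi [8] prove that may/must abstraction is incomplete for existential branching-time properties and introduce a complete framework. Theorem 3.11(3) shows that the properties for which the simpler framework suffices cannot be recognized.

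Uchitel & Chechik [20] and Fischbein & Uchitel [9] study merging through common refinements, including cases in which no least one exists.

Boudol & Larsen [6] show that the recursion-free formulas representable by modal transition systems are the consistent and prime ones, with formulas interpreted over specifications. Theorem 4.4 is a counterpart for recursive specifications compared by their implementations.

Larsen & Xinxin [15] introduce disjunctive must-transitions. Beneš et al. show that these give closure under conjunction [2] and, with several initial states, exactly the expressive power of safety formulas [3]. Corollary 4.1(2) measures the cost of doing without them.

The use of two players with separate information to obtain undecidability goes back to Peterson & Reif [16] and Pnueli & Rosner [17]. Lemma 3.2 is a standard encoding, close to the proof by Barceló et al. [1] that regular colourability of automatic graphs with a fixed number of colours is undecidable. Bertrand et al. [5] study games against populations of unbounded size on words, where they obtain decidability.

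## 6. Conclusions

We showed that two basic questions about modal transition systems have no algorithmic answer: whether two finite specifications have a finite merge, and whether finite abstraction is complete for a safety property. Both reduce to covering a compact set of processes by finitely many implementation sets of finite systems. Such covers encode regular solutions of synchronous constraints on words. Without a restriction on size, the existence of a merge is decidable by a greatest-fixed-point test on the product of the two systems.

## References

1. P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. MFCS 2023.
2. N. Beneš, I. Černá, J. Křetínský. Modal transition systems: composition and LTL model checking. ATVA 2011.
3. N. Beneš, B. Delahaye, U. Fahrenberg, J. Křetínský, A. Legay. Hennessy-Milner logic with greatest fixed points as a complete behavioural specification theory. CONCUR 2013.
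4. N. Beneš, J. Křetínský, K. G. Larsen, J. Srba. EXPTIME-completeness of thorough refinement on modal transition systems. *Information and Computation* 218, 2012.
5. N. Bertrand, M. Dewaskar, B. Genest, H. Gimbert, A. Godbole. Controlling a population. *Logical Methods in Computer Science* 15(3), 2019.
6. G. Boudol, K. G. Larsen. Graphical versus logical specifications. *Theoretical Computer Science* 106, 1992.
7. G. Bruns, P. Godefroid. Generalized model checking: reasoning about partial state spaces. CONCUR 2000.
8. D. Dams, K. S. Namjoshi. The existence of finite abstractions for branching time model checking. LICS 2004.
9. D. Fischbein, S. Uchitel. On correct and complete strong merging of partial behaviour models. FSE 2008.
10. M. Huth. Labelled transition systems as a Stone space. *Logical Methods in Computer Science* 1(1:1), 2005.
11. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.
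12. K. G. Larsen. Modal specifications. In *Automatic Verification Methods for Finite State Systems*, LNCS 407, 1989.
13. K. G. Larsen, U. Nyman, A. Wąsowski. On modal refinement and consistency. CONCUR 2007.
14. K. G. Larsen, B. Thomsen. A modal process logic. LICS 1988.
15. K. G. Larsen, L. Xinxin. Equation solving using modal transition systems. LICS 1990.
16. G. L. Peterson, J. H. Reif. Multiple-person alternation. FOCS 1979.
17. A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.
18. R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987.
19. R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81, 1989.
20. S. Uchitel, M. Chechik. Merging partial behavioural models. FSE 2004.
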